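\documentclass[reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate}
\usepackage{palatino,mathpazo}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[An elementary proof of the converse to Skoda's theorem]
{An elementary proof of the converse to the Skoda $L^2$ division theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Meng, Ning and Zhou showed that a $C^2$ weight on a bounded domain is
plurisubharmonic as soon as one non-zero function in its Bergman space can
always be divided with Skoda's $L^2$ bound. We give a short proof of their
theorem from the mean value property and Taylor's formula. It involves no
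$\bar\partial$-equation, no curvature of vector bundles and no
Bochner--Kodaira--Nakano identity. The higher-rank version follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $f,g_1,\ldots,g_m$ be holomorphic functions on a domain
$D\subset\mathbb C^n$. To divide $f$ by $g=(g_1,\ldots,g_m)$ is to find
$h\in\mathcal O(D)^{\oplus m}$ with
\[
 g\cdot h:=g_1h_1+\cdots+g_mh_m=f.
\]
If $D$ is pseudoconvex and the $g_j$ have no common zero, this is always
possible by the work of Oka \cite{oka}, and Skoda showed that $h$ can be
controlled in a weighted $L^2$ norm. For a weight $\varphi$ and
$\varepsilon>0$, put $p=\min\{n,m-1\}$ and
\[
 \psi_{g,\varepsilon}=p(1+\varepsilon)\log|g|^2,\qquad
 J_{\varphi,g,\varepsilon}(f)
 =\int_D\frac{|f|^2}{|g|^2}e^{-\varphi-\psi_{g,\varepsilon}}dV,
\]
where $|\cdot|$ is the Euclidean norm and $dV$ is the Lebesgue measure. This
notation and the following terminology are taken from \cite{lmnz2}.

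\begin{definition}
A function $f\in\mathcal O(D)$ is \emph{Skoda divisible} with respect to
$\varphi$ if, whenever $m\geqslant1$, $g\in\mathcal O(D)^{\oplus m}$ vanishes
nowhere, $\varepsilon>0$ and $J_{\varphi,g,\varepsilon}(f)<\infty$, the
equation $g\cdot h=f$ has a holomorphic solution on $D$ with
\begin{equation}\label{equ:skoda}
 \int_D|h|^2e^{-\varphi-\psi_{g,\varepsilon}}dV
 \leqslant\left(1+\frac1\varepsilon\right)J_{\varphi,g,\varepsilon}(f).
\end{equation}
\end{definition}

\begin{theorem}[Skoda \cite{skoda1972,skoda1978}]\label{thm:skoda}
On a pseudoconvex domain, every holomorphic function is Skoda divisible with
respect to every plurisubharmonic weight.
\end{theorem}

Among the applications of Skoda's work are the Brian\c{c}on--Skoda theorem
\cite{briancon-skoda}, degree bounds in the Nullstellensatz \cite{brownawell}
and the invariance of plurigenera \cite{siu}.

Several $L^2$ theorems are now known to characterize the positivity that they
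assume. For $L^2$ extension and for H\"ormander's estimate, see
\cite{dnw,dnwz,dwzz}. For division, converses to estimates stronger than
\eqref{equ:skoda} were found by Li, Meng, Ning and Zhou \cite{lmnz1} and by
Takakura \cite{takakura}. The converse to Theorem \ref{thm:skoda} itself is the
main result of \cite{lmnz2}, and our purpose is to give it a simpler proof.
Let $A^2(D,\varphi)$ be the space of $f\in\mathcal O(D)$ with
$\int_D|f|^2e^{-\varphi}dV<\infty$.

\begin{theorem}[Li--Meng--Ning--Zhou \cite{lmnz2}]\label{thm:main}
Let $\varphi$ be a real $C^2$ function on a bounded domain
$D\subset\mathbb C^n$. If some $f\in A^2(D,\varphi)\setminus\{0\}$ is Skoda
divisible with respect to $\varphi$, then $\varphi$ is plurisubharmonic.
\end{theorem}

The only earlier proof that we know is the one in \cite{lmnz2}. It rewrites
division by $g=(z_1,\ldots,z_n,M)$ as a $\bar\partial$-equation in the bundle
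$\ker g$, computes the second fundamental form of this bundle, and applies the
Bochner--Kodaira--Nakano identity to a cut-off test form. The resulting terms
are then estimated as $\varepsilon\to\infty$, after which $M\to\infty$.

We use instead the observation that a holomorphic solution of
\begin{equation}\label{equ:model}
 k_0+z_1k_1+\cdots+z_nk_n=1
\end{equation}
has $k_0(0)=1$. The mean value property turns this into an explicit lower
bound for the weighted norm of every solution. Taylor's formula shows that
this bound is incompatible with \eqref{equ:skoda} for large $\varepsilon$ if
the origin is a critical point of the weight at which its Laplacian is
negative. Finally, any point can be made critical by multiplying the
generators by the exponential of an affine function.

The same argument covers division by matrices. Let $m>q\geqslant1$, and let
$G$ be a holomorphic $q\times m$ matrix of rank $q$ at each point of $D$, with
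conjugate transpose $G^\star$. For $F\in\mathcal O(D)^{\oplus q}$, put
$p=\min\{n,m-q\}$ and
\begin{gather*}
 \psi_{G,\varepsilon}=p(1+\varepsilon)\log\det(GG^\star),\\
 J_{\varphi,G,\varepsilon}(F)=\int_D\langle(GG^\star)^{-1}F,F\rangle
 e^{-\varphi-\psi_{G,\varepsilon}}dV.
\end{gather*}
Call $F$ \emph{Skoda divisible} with respect to $\varphi$ if, for all such
$m$ and $G$ and all $\varepsilon>0$ with $J_{\varphi,G,\varepsilon}(F)<\infty$,
the system $GH=F$ has a holomorphic solution satisfying \eqref{equ:skoda} with
$F,G,H$ in place of $f,g,h$. Skoda \cite{skoda1978} proved that every $F$ has
this property when $D$ is pseudoconvex and $\varphi$ is plurisubharmonic.

\begin{theorem}[Li--Meng--Ning--Zhou \cite{lmnz2}]\label{thm:matrix}
Let $\varphi$ be a real $C^2$ function on a bounded domain
$D\subset\mathbb C^n$, and let $q\geqslant1$. If some
$F\in A^2(D,\varphi)^{\oplus q}\setminus\{0\}$ is Skoda divisible with respect
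to $\varphi$, then $\varphi$ is plurisubharmonic.
\end{theorem}

Four ideas are retained from \cite{lmnz2}: testing with the coordinates and a
constant, letting $\varepsilon\to\infty$, reducing to the Laplacian by a linear
change of coordinates, and using a block matrix in higher rank. Takakura
\cite[Example 1.2]{takakura} recorded that \eqref{equ:model} on $\mathbb C^n$,
with $\varphi=0$, is a case of equality in Skoda's estimate. Our proof is a
perturbation of this example. Pluriharmonic changes of the weight appear in
\cite[Theorem B]{takakura} as part of a hypothesis; here they come from the
choice of generators. Deducing positivity from a sharp $L^2$ bound by mean
values is a familiar device in the extension problem
\cite{guan-zhou,dnw,inayama}. None of the results just cited is used in the
proofs.

Section \ref{sec:preliminaries} contains the lower bound and its asymptotic
evaluation. We deduce Theorem \ref{thm:main} in Section \ref{sec:converse} and
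Theorem \ref{thm:matrix} in Section \ref{sec:matrix}.

\section{Preliminaries}\label{sec:preliminaries}

From now on, $B=\{|z|<r\}$ is a ball in $\mathbb C^n$, $\Delta$ is the
Laplacian of $\mathbb R^{2n}$, and
\[
 \rho=1+|z|^2,\qquad N=n(1+\varepsilon)+1.
\]

\subsection{A lower bound from the mean value property}

We compare an arbitrary solution of \eqref{equ:model} with the obvious
solution $(1,0,\ldots,0)$.

\begin{lemma}\label{lem:mean}
Let $w$ be positive and continuous on $\overline B$. If $k=(k_0,\ldots,k_n)$ is
a holomorphic solution of \eqref{equ:model} near $\overline B$, then
\[
 \int_B(\rho|k|^2-1)\,w\rho^{-N}dV
 \geqslant\int_B|z|^2\left(2-\frac1w\right)\rho^{-N}dV.
\]
\end{lemma}

\begin{proof}
Put $b=(1,\bar z_1,\ldots,\bar z_n)/\rho$, $u=k-b$ and $v=(1,0,\ldots,0)-b$.
By \eqref{equ:model}, $\langle k,b\rangle=|b|^2=1/\rho$, so that
\[
 \rho|u|^2=\rho|k|^2-1,\qquad \rho\langle u,v\rangle=\rho k_0-1,\qquad
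 \rho|v|^2=|z|^2.
\]
The inequality $w|u|^2\geqslant2\re\langle u,v\rangle-|v|^2/w$ therefore gives
\[
 (\rho|k|^2-1)\,w\geqslant 2\rho\re(k_0-1)+|z|^2\left(2-\frac1w\right).
\]
Multiply by $\rho^{-N}$ and integrate over $B$. The first term on the right
contributes zero, because $\rho$ is radial and the holomorphic function $k_0-1$
vanishes at the origin.
\end{proof}

\subsection{An asymptotic comparison}

The right-hand side in Lemma \ref{lem:mean} does not involve $k$, and Laplace's
method describes it for large $\varepsilon$.

\begin{lemma}\label{lem:laplace}
Let $\overline B\subset D$, and let $w\in L^1(D)$ be real-valued, and positive
and $C^2$ near $\overline B$. Suppose that $w(0)=1$, $dw(0)=0$ and
$\Delta w(0)>0$. Then, for all large $\varepsilon$,
\[
 \varepsilon\int_B|z|^2\left(2-\frac1w\right)\rho^{-N}dV
 >\int_Dw\rho^{-N}dV.
\]
\end{lemma}

\begin{proof}
The left-hand side minus the right-hand side is $I_1-I_2-I_3$, where
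\begin{gather*}
 I_1=\int_B(w-1)\left(\frac{\varepsilon|z|^2}{w}-1\right)\rho^{-N}dV,\\
 I_2=\int_B(1-\varepsilon|z|^2)\rho^{-N}dV,\qquad
 I_3=\int_{D\setminus B}w\rho^{-N}dV.
\end{gather*}
In the variable $s=|z|^2$, the radial part of $dV$ is $c_ns^{n-1}ds$ with
$c_n>0$. By the definition of $N$,
\[
 \frac{d}{ds}\left[s^n(1+s)^{1-N}\right]
 =ns^{n-1}(1-\varepsilon s)(1+s)^{-N},
\]
so $I_2=(c_n/n)\,r^{2n}(1+r^2)^{1-N}$. Also
$|I_3|\leqslant(1+r^2)^{-N}\|w\|_{L^1(D)}$. Both terms decay exponentially as
$\varepsilon\to\infty$, and it suffices to show that $\varepsilon^{n+1}I_1$ has
a positive limit.

By Taylor's formula, $w=1+Q+o(|z|^2)$ for a real quadratic form $Q$. The mean
of $Q$ over the sphere $|z|^2=s$ is $as$, where $a=\Delta w(0)/(4n)>0$. With
$w_\varepsilon(\zeta)=w(\zeta/\sqrt\varepsilon)$, we have
\[
 \varepsilon^{n+1}I_1=\int_{|\zeta|<r\sqrt\varepsilon}
 \varepsilon(w_\varepsilon-1)
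 \left(\frac{|\zeta|^2}{w_\varepsilon}-1\right)
 \left(1+\frac{|\zeta|^2}{\varepsilon}\right)^{-N}dV(\zeta).
\]
On $B$, the functions $|w-1|/|z|^2$ and $1/w$ are bounded. For
$\varepsilon\geqslant4$, Bernoulli's inequality and $N\geqslant n\varepsilon$
give $(1+|\zeta|^2/\varepsilon)^N\geqslant(1+|\zeta|^2/4)^{4n}$. Hence the
integrand is dominated by a fixed multiple of $(1+|\zeta|^2)^{2-4n}$, which is
integrable on $\mathbb C^n$ since $4n-2>n$. By dominated convergence,
\begin{align*}
 \lim_{\varepsilon\to\infty}\varepsilon^{n+1}I_1
 &=\int_{\mathbb C^n}Q(\zeta)(|\zeta|^2-1)e^{-n|\zeta|^2}dV(\zeta)\\
 &=ac_n\int_0^\infty s^n(s-1)e^{-ns}ds
 =ac_n\frac{n!}{n^{n+2}}>0.\qedhere
\end{align*}
\end{proof}

\section{The converse to Skoda's estimate}\label{sec:converse}

Theorem \ref{thm:main} is an immediate consequence of the next proposition.
The uniform gap $\delta$ is recorded for use in Section \ref{sec:matrix}.

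\begin{proposition}\label{prop:gap}
Let $D\subset\mathbb C^n$ be a bounded domain. Suppose that $\varphi\in C^2(D)$
is not plurisubharmonic, and let $f\in A^2(D,\varphi)\setminus\{0\}$. Then there
are $\varepsilon,\delta>0$ and $g\in\mathcal O(D)^{\oplus(n+1)}$ with
$\inf_D|g|>0$ such that $J_{\varphi,g,\varepsilon}(f)<\infty$ and every
holomorphic solution of $g\cdot h=f$ on $D$ satisfies
\[
 \int_D|h|^2e^{-\varphi-\psi_{g,\varepsilon}}dV
 \geqslant\left(1+\frac1\varepsilon\right)J_{\varphi,g,\varepsilon}(f)+\delta.
\]
\end{proposition}

\begin{proof}
1. \emph{The coordinates.} The Levi form of $\varphi$ has a negative eigenvalue
on a non-empty open set, and $f\ne0$ at some point of this set. A complex affine
change of coordinates multiplies both integrals in the statement by the same
positive constant. So we may assume that this point is the origin and that
$\varphi_{1\bar1}(0)<0$. Substituting $(z_1,tz_2,\ldots,tz_n)$ for $z$ turns
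$\Delta\varphi(0)$ into
$4\varphi_{1\bar1}(0)+4t^2\sum_{j\geqslant2}\varphi_{j\bar j}(0)$. Taking $t>0$
small, we may thus assume that
\[
 f(0)\ne0,\qquad\Delta\varphi(0)<0.
\]
Fix a ball $B$ centered at $0$ such that $\overline B\subset D$ and $f$ has no
zero on $\overline B$.

2. \emph{The test tuple.} Choose a holomorphic affine function $\ell$ such that
$2\re\ell$ is the first-order Taylor polynomial of $\varphi-\log|f|^2$ at $0$,
and set
\[
 w=|f|^2e^{2\re\ell-\varphi},\qquad g=e^{-\ell/N}(1,z_1,\ldots,z_n).
\]
The function $w$ does not depend on $\varepsilon$. It satisfies $w(0)=1$ and
$dw(0)=0$. As $\log|f|^2$ is harmonic near $0$, we also have
$\Delta w(0)=-\Delta\varphi(0)>0$. Since $\ell$ is bounded on $D$, we have
$w\in L^1(D)$ and $\inf_D|g|>0$. For this tuple $p=n$, so that
\[
 e^{-\psi_{g,\varepsilon}}=|g|^{2-2N},\qquad
 |f|^2|g|^{-2N}e^{-\varphi}=w\rho^{-N}.
\]
In particular, $J_{\varphi,g,\varepsilon}(f)=\int_Dw\rho^{-N}dV<\infty$. By
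Lemma \ref{lem:laplace}, we can fix $\varepsilon$ so large that
\[
 \delta:=\int_B|z|^2\left(2-\frac1w\right)\rho^{-N}dV
 -\frac1\varepsilon J_{\varphi,g,\varepsilon}(f)>0.
\]

3. \emph{The estimate.} Let $h$ be a holomorphic solution of $g\cdot h=f$. Then
$|g|^2|h|^2\geqslant|f|^2$ on $D$, and $k=e^{-\ell/N}h/f$ is a holomorphic
solution of \eqref{equ:model} near $\overline B$. Discarding the integral over
$D\setminus B$ and applying Lemma \ref{lem:mean}, we obtain
\begin{align*}
 \int_D|h|^2e^{-\varphi-\psi_{g,\varepsilon}}dV-J_{\varphi,g,\varepsilon}(f)
 &=\int_D\left(|g|^2|h|^2-|f|^2\right)|g|^{-2N}e^{-\varphi}dV\\
 &\geqslant\int_B(\rho|k|^2-1)\,w\rho^{-N}dV\\
 &\geqslant\frac1\varepsilon J_{\varphi,g,\varepsilon}(f)+\delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\varphi$ were not plurisubharmonic, then for the pair $(g,\varepsilon)$ of
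Proposition \ref{prop:gap}, no holomorphic solution of $g\cdot h=f$ would
satisfy \eqref{equ:skoda}.
\end{proof}

\section{The converse for trivial bundles of higher rank}\label{sec:matrix}

We use the block matrices of \cite[Section 4]{lmnz2}. Because of the gap
$\delta$, there is no need to take a weak limit of solutions.

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Permuting the components of $F=(f_1,\ldots,f_q)$ preserves Skoda divisibility,
so we may suppose that $f_1\not\equiv0$. Assume that $\varphi$ is not
plurisubharmonic, and let $g,\varepsilon,\delta$ be given by Proposition
\ref{prop:gap} for $f_1$. For $R>0$, the $q\times(n+q)$ matrix
\[
 G=\begin{bmatrix}g&0\\0&R\operatorname{Id}_{q-1}\end{bmatrix}
\]
has rank $q$ everywhere, $p=n$, and
$GG^\star=\operatorname{diag}(|g|^2,R^2,\ldots,R^2)$. Thus
$\psi_{G,\varepsilon}-\psi_{g,\varepsilon}$ is a constant, which cancels from
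the division estimate. Moreover, $J_{\varphi,G,\varepsilon}(F)<\infty$ because
$\inf_D|g|>0$.

Let $H$ be the solution of $GH=F$ provided by the hypothesis, and let $h$
consist of its first $n+1$ components. Then $g\cdot h=f_1$ and
$|h|\leqslant|H|$, whence
\[
 \int_D|h|^2e^{-\varphi-\psi_{g,\varepsilon}}dV
 \leqslant\left(1+\frac1\varepsilon\right)
 \left(J_{\varphi,g,\varepsilon}(f_1)
 +\frac1{R^2}\sum_{j=2}^q\int_D|f_j|^2
 e^{-\varphi-\psi_{g,\varepsilon}}dV\right).
\]
The integrals on the right are finite and independent of $R$. For large $R$,
this contradicts Proposition \ref{prop:gap}.
\end{proof}

\end{document}
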